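\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,textwidth=6.2in,textheight=8.6in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sh}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\defeq}{\mathrel{:=}}

\begin{document}

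\title[Sharp constants for curved Kakeya problems]
 {Sharp Constants for Curved Kakeya Sets\\
  and Maximal Functions over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellenberg, Oberlin and Tao proved a Kakeya maximal inequality in
$\F_q^n$ for curves of degree $d$ through the points of a hypersurface of
degree $\Delta$, with an unspecified constant. We show that for polynomial
curves the asymptotically best constant, over all finite fields and all
such hypersurfaces, is $(\Delta d(d+1)^{n-1})^{1/n}$ for every $n$, $d$
and $\Delta$. The same upper bound holds for irreducible algebraic curves
of any genus. It follows that a set containing a polynomial curve of
degree at most $d$ in every leading direction has density at least
$1/(d(d+1)^{n-1})$. This density is attained asymptotically whenever $d+1$
is a prime power. For graphs of polynomials we find the optimal density,
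and the optimal entropy loss under evaluation, in every degree. The proofs
parametrize all the curves by one auxiliary curve and count the zeros of
an interpolation determinant on it.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

This article determines the best constants in several Kakeya inequalities
for curves over a finite field. We begin with the maximal function
attached to curves through the points of a hypersurface. We then turn to
the least size of a set that contains a polynomial curve in each
direction, and finally to graphs of polynomials.

For lines, the density problem is settled. Dvir \cite{Dvir} proved that a
Kakeya set in $\F_q^n$ has density bounded below in terms of $n$ alone.
The method of multiplicities, introduced for this problem by Saraf and
Sudan \cite{SS} and extended by Dvir, Kopparty, Saraf and Sudan
\cite{DKSS}, raised the bound to $2^{-n}$. Bukh and Chao \cite{BC} then
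obtained the optimal density $2^{-(n-1)}$.

For curves, the basic result is due to Ellenberg, Oberlin and Tao
\cite[Theorem~1.6]{EOT}. Given an $(n-1)$-dimensional variety $W$, they
bound the maximal sum of a function over curves of degree at most $d$ that
pass through a point of $W$ and do not lie in $W$. The operator norm on
$\ell^n$ is at most $Cq^{(n-1)/n}$, where $C$ depends only on $n$, $d$ and
$\deg W$. Their argument does not identify the best $C$. Dhar
\cite[Theorem~1.10]{Dhar} later gave an explicit constant for lines, with
$W$ the hyperplane at infinity.

Throughout, $n\geq2$ and $d\geq1$, the field $k$ is an algebraic closure
of $\F_q$, and
\[
 m\defeq n-1,\qquad r\defeq\frac{n}{n-1}=1+\frac1m .
\]
Projective space is taken over $k$, and $\F_q^n$ is regarded as a subset
of $\PP^n(\F_q)$.

\subsection*{The maximal inequality}
A \emph{polynomial curve} is a nonconstant $\gamma\in\F_q[t]^n$. Its
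degree is the largest degree of a coordinate. Let $C_\gamma\subset\PP^n$
be the Zariski closure of $\gamma(k)$. It meets the hyperplane at infinity
in one point, represented by the top coefficient of $\gamma$ and called
the \emph{leading direction}.

Let $W\subset\PP^n$ be the zero set of a nonzero form of degree
$\Delta\geq1$. For $f:\F_q^n\to\mathbb C$ and $w\in W(\F_q)$, put
\[
 \mathcal M_{W,d}f(w)\defeq
 \max\Bigl\{\sum_{t\in\F_q}|f(\gamma(t))|:
   \deg\gamma\leq d,\ w\in C_\gamma\not\subset W\Bigr\}.
\]
An empty maximum is zero. When $d=1$ and $W$ is the hyperplane at
infinity, this is the usual Kakeya maximal function.

\begin{theorem}[Sharp maximal inequality for polynomial curves]
\label{thm:maximal}
For every $q$, $W$ and $f$,
\begin{equation}\label{eq:maximal}
 \sum_{w\in W(\F_q)}\mathcal M_{W,d}f(w)^n
 \leq\Delta d\Bigl((d+1)q+\frac{d(\Delta-1)}{n-1}\Bigr)^{n-1}
   \sum_{x\in\F_q^n}|f(x)|^n .
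\end{equation}
Conversely, fix $n,d,\Delta$ and let $q\to\infty$ with
$q\equiv1\pmod d$. Then $W$ and $f\neq0$ can be chosen so that the ratio
of the two sides tends to $1$.
\end{theorem}

Thus the best coefficient of $q^{n-1}$ is $\Delta d(d+1)^{n-1}$. For a
hyperplane, the inequality holds with this coefficient and no error term.

The curves in \cite{EOT} need not be parametrized. To cover that setting,
let $\mathcal A_{W,d}f(w)$ be the largest value of
$\sum_{x\in C\cap\F_q^n}|f(x)|$ over irreducible curves $C\subset\PP^n$
of degree at most $d$ with $w\in C\not\subset W$.

\begin{theorem}[Irreducible algebraic curves]
\label{thm:algebraic}
For every $q$, $W$ and $f$,
\begin{equation}\label{eq:algebraic}
 \sum_{w\in W(\F_q)}\mathcal A_{W,d}f(w)^n
 \leq\Delta d\Bigl((d+1)q+d^2\sqrt q+\frac{d(\Delta-1)}{n-1}\Bigr)^{n-1}
   \sum_{x\in\F_q^n}|f(x)|^n .
\end{equation}
If $W$ is the hyperplane at infinity and $d=b^{n-1}$ for an integer $b$,
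the bound is asymptotically attained as $q\to\infty$ with
$q\equiv1\pmod b$. In the plane this applies to every $d$.
\end{theorem}

\subsection*{Kakeya sets of polynomial curves}
Let $K_{n,d}(q)$ be the least size of a set $K\subset\F_q^n$ with the
following property: each point of $\PP^{n-1}(\F_q)$ is the leading
direction of a polynomial curve $\gamma$ of degree at most $d$ with
$\gamma(\F_q)\subset K$. By \cite[Corollary~1.10]{EOT}, the density
$K_{n,d}(q)/q^n$ is bounded below in terms of $n$ and $d$.

Running the argument of \cite{DKSS} on such curves gives a density of at
least $(d+1)^{-n}$. In the other direction, Bj\"orklund, Kaski and
Williams \cite{BKW} built small sets of this kind from $(d+1)$st powers,
for use in polynomial evaluation. Their construction yields the
asymptotic density $(d+1)^{-(n-1)}$. When $d\geq2$ and $d+1$ is a prime
power, the optimal constant lies strictly between these two values.

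\begin{theorem}[Density of polynomial Kakeya sets]
\label{thm:sets}
Let $V\subset\PP^{n-1}(\F_q)$. Suppose that $K\subset\F_q^n$ contains, for
each direction in $V$, the image of a polynomial curve of degree at most
$d$ with that leading direction. Then
\begin{equation}\label{eq:sets}
 \#K\geq\frac{q\cdot\#V}{d(d+1)^{n-1}} .
\end{equation}
If $d+1$ is a prime power, then
\begin{equation}\label{eq:liminf}
 \liminf_{q\to\infty}\frac{K_{n,d}(q)}{q^n}=\frac1{d(d+1)^{n-1}} .
\end{equation}
For every other $d$, the lower limit is at least the right-hand side of
\eqref{eq:liminf} and at most $d$ times it.
\end{theorem}

The first degree for which we do not determine the lower limit is $d=5$.
We also do not claim that \eqref{eq:algebraic} is optimal for all $n$, $d$
and $\Delta$.

\subsection*{Polynomial graphs and entropy}
No restriction on the degree is needed when the parameter is kept as a
coordinate. For a random variable $Y$ with values in $\F_q^m$, write
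\[
 H_r(Y)\defeq-m\log\sum_y\Pr(Y=y)^r
\]
for its R\'enyi entropy of order $r=1+1/m$.

\begin{theorem}[Polynomial graphs]
\label{thm:graphs}
Suppose that for every $v\in\F_q^m$ the set $K\subset\F_q\times\F_q^m$
contains the graph of a polynomial map of degree at most $d$ whose
coefficient of $t^d$ is $v$. Then
\begin{equation}\label{eq:graphs}
 \#K\geq\frac{q^{m+1}}{(d+1-d/q)^m}.
\end{equation}
If $\Gamma\in\F_q[t]^m$ is any random polynomial map of degree at most
$d$, and $\Gamma_d$ is its coefficient of $t^d$, then
\begin{equation}\label{eq:entropy}
 \frac1q\sum_{t\in\F_q}H_r(\Gamma(t))
 \geq H_r(\Gamma_d)-m\log(d+1-d/q).
\end{equation}
For all $m$ and $d$, both bounds are asymptotically attained as
$q\to\infty$ with $q\equiv1\pmod{d+1}$.
\end{theorem}

For $d=1$, inequality \eqref{eq:graphs} is the theorem of Bukh and Chao.
Evaluating a random polynomial at a random point is the operation behind
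the curve mergers of \cite{DW,DKSS}, and \eqref{eq:entropy} shows that it
costs at most $\log(d+1)$ per coordinate.

\subsection*{Proof strategy and organization}
All four theorems come from one weighted incidence inequality,
Proposition~\ref{prop:main}. The equation of $W$ defines a map from each
curve to $\PP^1$. On a component $X$ of the fiber product of these maps,
the curves become points of a single moving hypersurface. We attach to
each moving point a space of jets, with dimension proportional to its
weight, and form the determinant of a Hermite interpolation problem for
these jets.

At one point of $X$ the moving points are distinct and $\F_q$-rational.
This lets us choose interpolating polynomials of low degree for which the
determinant is nonzero, so it has few zeros. On the other hand, it
vanishes to high order wherever several curves meet. Comparing the two
counts gives the inequality.

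Estimating a determinant of monomials in two ways is the method of
Bombieri and Pila \cite{BP} and Laurent \cite{Laurent}. Divisibility forced
by congruent points is used by Heath-Brown \cite{HB}, and is summed over
many primes in the larger sieve of Helfgott and Venkatesh \cite{HV}. The
passage to large multiplicities comes from \cite{DKSS}, and multiplicities
that vary with a weight appear in Zhang's work on multijoints
\cite{Zhang}. Here the fiber product is what makes these ideas apply,
without loss, to curves that have no common parameter.

Section~\ref{sec:preliminaries} counts monomials and constructs the
interpolating polynomials. Section~\ref{sec:determinant} estimates the
determinant. Section~\ref{sec:maximal} proves Theorems~\ref{thm:maximal}
and~\ref{thm:algebraic}, and Section~\ref{sec:sets} proves
Theorems~\ref{thm:sets} and~\ref{thm:graphs}.

\section{Counting and interpolation preliminaries}
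\label{sec:preliminaries}

Two elementary facts are collected here. The first measures the total
degree of a set of monomials at a point of a hypersurface. The second
prescribes leading terms at the points of a finite set.

\subsection*{Monomials at a point of multiplicity \texorpdfstring{$\mu$}{mu}}
Let $\N=\{0,1,2,\dots\}$. For integers $i$ and $\mu\geq1$, put
\[
 A(i)\defeq\#\{\beta\in\N^n:|\beta|<i\},\qquad
 A_\mu(i)\defeq A(i)-A(i-\mu).
\]
The quotient of a polynomial ring in $n$ variables by a nonzero form of
degree $\mu$ has a monomial basis, and exactly $A_\mu(i)$ of its members
have degree less than $i$. Let $\sigma_\mu(R)$ be the sum of the $R$
smallest degrees in such a basis.

\begin{lemma}[Degree sums]
\label{lem:count}
Put $c\defeq(m!)^{1/m}/r$. Then
\begin{equation}\label{eq:sigma}
 \sigma_\mu(R)=c\,\mu^{-1/m}R^r+O_{n,\mu}(R).
\end{equation}
If $R=A_\mu(j)$ with $j\geq1$, then
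\begin{align}
 \sigma_\mu(R)&=\sum_{|\beta|<j}|\beta|
       -\sum_{|\beta|<j-\mu}(|\beta|+\mu),\label{eq:sigma-exact}\\
 A(j-\mu)&=\frac{\sigma_\mu(R)}{m\mu}+O_{n,\mu}(R).\label{eq:A-sigma}
\end{align}
\end{lemma}
\begin{proof}
We have $A_\mu(i)=\mu i^m/m!+O(i^{m-1})$ for $i\geq1$. Hence the $l$th
smallest degree is $(m!\,l/\mu)^{1/m}+O(1)$, and summing over $l\leq R$
gives \eqref{eq:sigma}. Multiplication by the form is injective and raises
degrees by $\mu$, which gives \eqref{eq:sigma-exact}. For $R=A_\mu(j)$,
formula \eqref{eq:sigma} reads $\sigma_\mu(R)=m\mu j^n/n!+O(j^m)$, whereas
$A(j-\mu)=j^n/n!+O(j^m)$. This proves \eqref{eq:A-sigma}.
\end{proof}

\subsection*{Interpolation on a finite set}
For $z\in k^n$, let $\nn_z$ be the maximal ideal of $z$ in
$k[x]=k[x_1,\dots,x_n]$.

\begin{definition}
A finite set $Z\subset k^n$ is \emph{$\kappa$-regular} if, for each
$z\in Z$, the polynomials of degree at most $\kappa$ that vanish on $Z$
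span $\nn_z/\nn_z^2$.
\end{definition}

Every subset of a $\kappa$-regular set is $\kappa$-regular. The
polynomials $x_i^q-x_i$ show that $\F_q^n$ is $q$-regular.

In any affine chart of $\PP^n$ that contains it, $\PP^n(\F_q)$ is
$(q+1)$-regular. Indeed, the forms $X_i^qX_l-X_iX_l^q$ vanish on this set.
Near a rational point with $X_l\neq0$, their dehomogenizations are unit
multiples of $(X_i/X_l)^q-X_i/X_l$. For $i\neq l$, these $n$ functions
have independent differentials.

\begin{lemma}[Prescribed leading terms]
\label{lem:interpolation}
Let $Z$ be $\kappa$-regular. For each $z\in Z$ and $\beta\in\N^n$ there is
$B_{z,\beta}\in k[x]$ of degree at most $\kappa|\beta|+\#Z$ such that
\[
 B_{z,\beta}-(x-z)^\beta\in\nn_z^{|\beta|+1},\qquad
 B_{z,\beta}\in\nn_{z'}^{|\beta|+1}\quad(z'\in Z\setminus\{z\}).
\]
\end{lemma}
\begin{proof}
Choose $F_1,\dots,F_n$ of degree at most $\kappa$ that vanish on $Z$ and
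satisfy $F_i\equiv x_i-z_i\pmod{\nn_z^2}$. Let $I$ be a product of
$\#Z-1$ affine functions, equal to $1$ at $z$ and to $0$ on the rest of
$Z$. Take $B_{z,\beta}=I\prod_iF_i^{\beta_i}$.
\end{proof}

\section{Jet bundles and the interpolation determinant}
\label{sec:determinant}

This section treats curves that already share a parameter. We bound the
degree of the interpolation determinant, then its order of vanishing at a
collision, and finally let the jet orders tend to infinity.

\subsection*{The setting and the main inequality}
Let $X$ be a smooth connected projective curve over $k$, with function
field $L$, and let $E$ be an effective divisor on $X$. Let $G\in k[x]$
have degree $\Delta\geq1$, and let $Z\subset k^n$ be a nonempty
$\kappa$-regular set, where $\kappa\geq1$. For each $z\in Z$ we are given
a vector $y_z\in H^0(X,\OO(E))^n$. We assume the following.
\begin{enumerate}
\item[(H1)] The function $u\defeq G(y_z)$ does not depend on $z$ and is
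 nonconstant. Its degree is denoted by $N$.
\item[(H2)] There is a point $P_0\notin\supp E$ with $y_z(P_0)=z$ for all
 $z\in Z$.
\end{enumerate}
For $z\in Z$ and $P\in X\setminus\supp E$, fix integers
\[
 0\leq h_z(P)\leq\ord_P\bigl(y_z-y_z(P)\bigr),
\]
only finitely many of them nonzero. The order of a vector means the least
order of a coordinate. For $p\in k^n$, put
\[
 \nu_z(p)\defeq\sum_{P:\,y_z(P)=p}h_z(P).
\]

\begin{proposition}[Incidences along a common parameter]
\label{prop:main}
Let $\lambda\defeq\kappa-1+(\Delta-1)/m$. For every $g:Z\to[0,\infty)$,
\begin{equation}\label{eq:main}
 N^{-1/m}\sum_{p\in k^n}\Bigl(\sum_{z\in Z}g(z)\nu_z(p)\Bigr)^r
 \leq\sum_{z\in Z}\Bigl(\lambda\deg E+\sum_{p\in k^n}\nu_z(p)\Bigr)g(z)^r .
\end{equation}
\end{proposition}

The proof uses integers $j_z\geq1$, which will be chosen at the end.
Implied constants in this section may depend on all the data above, but
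not on the $j_z$.

\subsection*{The jet bundles}
Fix $z\in Z$. Write $\xi=x-y_z$, and let $\mm_z$ be the ideal
$(\xi_1,\dots,\xi_n)$ of $L[x]$. By (H1), the polynomial $G-u$ lies in
$\mm_z$. Let $\mu_z\in\{1,\dots,\Delta\}$ be the degree of its lowest form
in $\xi$. Define
\[
 J_z\defeq L[x]\big/\bigl((G-u)+\mm_z^{j_z}\bigr),\qquad
 R_z\defeq A_{\mu_z}(j_z),\qquad s_z\defeq\sigma_{\mu_z}(R_z).
\]
The associated graded ring of $L[x]/(G-u)$ at $\mm_z$ is the quotient of
$L[\xi]$ by that lowest form. Therefore
\begin{equation}\label{eq:filtration}
 \dim_LJ_z/\mm_z^iJ_z=A_{\mu_z}(i)\qquad(0\leq i\leq j_z).
\end{equation}
In particular, $\dim_LJ_z=R_z$.

Consider the following subsheaf of the constant sheaf $L[x]$:
\[
 \Sh\defeq\bigoplus_{\beta\in\N^n}\OO(-|\beta|E)\,x^\beta .
\]
If $\epsilon$ is a local equation of $E$ at $P$, the stalk of $\Sh$ at $P$
is $\OO_P[\epsilon x]$. This ring equals $\OO_P[\epsilon\xi]$, because
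$\epsilon y_z$ is regular at $P$. Hence $x$ may be replaced by $\xi$ in
the definition of $\Sh$. Let $\JJ_z$ be the image of $\Sh$ in the constant
sheaf $J_z$. It is coherent and torsion-free, so it is a vector bundle of
rank $R_z$. For $P\notin\supp E$, its stalk $\JJ_{z,P}$ is the image of
$\OO_P[x]$ in $J_z$.

\begin{lemma}[Degree of a jet bundle]
\label{lem:degree}
For each $z\in Z$,
\[
 \deg\JJ_z\leq\Bigl(\frac{\Delta-1}{m}-1\Bigr)s_z\deg E+O(R_z).
\]
\end{lemma}
\begin{proof}
Abbreviate $j=j_z$ and $\mu=\mu_z$, and put
$\Sh_i=\bigoplus_{|\beta|<i}\OO(-|\beta|E)\,\xi^\beta$. The map
$\Sh_j\to\JJ_z$ is surjective. Its kernel $\mathcal K$ has rank
$A(j)-R_z=A(j-\mu)$.

Since $u=G(y_z)$, we have $\epsilon^\Delta(G-u)\in\OO_P[\epsilon\xi]$ at
every point $P$. Multiplying by $G-u$ and discarding terms of degree at
least $j$ therefore defines a map
$\Sh_{j-\mu}\otimes\OO(-\Delta E)\to\mathcal K$. It is injective, because
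the lowest form of a product is not discarded. The two bundles have the
same rank, so
\[
 \deg\mathcal K\geq-\deg E\sum_{|\beta|<j-\mu}(|\beta|+\Delta).
\]
Together with \eqref{eq:sigma-exact}, this gives
\[
 \deg\JJ_z=\deg\Sh_j-\deg\mathcal K
 \leq\bigl(-s_z+(\Delta-\mu)A(j-\mu)\bigr)\deg E .
\]
Now apply \eqref{eq:A-sigma} and use $(\Delta-\mu)/\mu\leq\Delta-1$.
\end{proof}

\subsection*{The global and local counts}
For $P\notin\supp E$ and $p\in k^n$, let $Z(P,p)$ be the set of $z\in Z$
with $y_z(P)=p$. Let $\ell(P,p)$ be the length of the cokernel of
\begin{equation}\label{eq:local-map}
 \OO_P[x]\longrightarrow\bigoplus_{z\in Z(P,p)}\JJ_{z,P}.
\end{equation}
This number measures the failure of interpolation when the moving points
collide at $p$.

\begin{lemma}[Global count]
\label{lem:global}
We have
\[
 \sum_{P,p}\ell(P,p)\leq\lambda\deg E\sum_{z}s_z+O\Bigl(\sum_zR_z\Bigr).
\]
\end{lemma}
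\begin{proof}
Let $\bar J_z$ be the fiber of $\JJ_z$ at $P_0$. By (H2), it is a quotient
ring of $k[x]/\nn_z^{j_z}$, and its dimension is $R_z$. For $i\leq j_z$,
the stalk $\JJ_{z,P_0}$ surjects onto the image of $\OO_{P_0}[x]$ in
$J_z/\mm_z^iJ_z$. By \eqref{eq:filtration}, this image is free of rank
$A_{\mu_z}(i)$, and its fiber is annihilated by $\nn_z^i$. Consequently
\begin{equation}\label{eq:semicontinuity}
 \dim_k\bar J_z/\nn_z^i\bar J_z\geq A_{\mu_z}(i)\qquad(0\leq i\leq j_z).
\end{equation}
Choose $\mathcal B_z\subset\N^n$ so that the monomials $(x-z)^\beta$,
$\beta\in\mathcal B_z$, form a basis of the $\nn_z$-adic associated graded
ring of $\bar J_z$. Then $\#\mathcal B_z=R_z$, and
\eqref{eq:semicontinuity} implies
$\sum_{\beta\in\mathcal B_z}|\beta|\leq s_z$.

Take the polynomials $B_{z,\beta}$ of Lemma~\ref{lem:interpolation} for
$z\in Z$ and $\beta\in\mathcal B_z$. Their leading terms form a basis of
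the associated graded space of $\bigoplus_z\bar J_z$. Hence the
polynomials themselves map to a basis of $\bigoplus_z\bar J_z$. They
define a map
\[
 \Phi:\bigoplus_{z\in Z}\bigoplus_{\beta\in\mathcal B_z}
   \OO\bigl(-(\kappa|\beta|+\#Z)E\bigr)\longrightarrow\bigoplus_{z\in Z}\JJ_z
\]
of vector bundles of equal rank, and $\det\Phi$ does not vanish at $P_0$.
The length of the cokernel of $\Phi$ is the number of zeros of $\det\Phi$,
counted with multiplicity. This number is the degree of the target minus
the degree of the source. By Lemma~\ref{lem:degree}, it is at most
\[
 \Bigl(\kappa+\frac{\Delta-1}{m}-1\Bigr)\deg E\sum_zs_z
 +O\Bigl(\sum_zR_z\Bigr).
\]
For $P\notin\supp E$, the sets $Z(P,p)$ partition $Z$, and the image of
$\Phi_P$ lies in the direct sum over $p$ of the images of
\eqref{eq:local-map}. Thus the cokernel of $\Phi_P$ has length at least
$\sum_p\ell(P,p)$. Summing over $P$ proves the lemma.
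\end{proof}

Let $\mu(p)\geq1$ be the order of vanishing of $G-G(p)$ at $p$. For
$h\geq1$, put
\[
 Z(P,p,h)\defeq\{z\in Z(P,p):h_z(P)\geq h\}.
\]

\begin{lemma}[Local count]
\label{lem:local}
For $P\notin\supp E$ and $p\in k^n$,
\[
 \ell(P,p)\geq\sum_{h\geq1}\Bigl[
   \sigma_{\mu(p)}\Bigl(\sum_{z\in Z(P,p,h)}R_z\Bigr)
   -\sum_{z\in Z(P,p,h)}s_z\Bigr].
\]
\end{lemma}
\begin{proof}
We may assume that $Z(P,p)$ is nonempty, so that $u(P)=G(p)$. Let $\varpi$
be a uniformizer at $P$.

\emph{Generators of the image.}
The image $I$ of \eqref{eq:local-map} is a finite $\OO_P$-algebra. The
kernel of \eqref{eq:local-map} contains $G-u$ and the product of the
ideals $(x-y_z)^{j_z}$ over $z\in Z(P,p)$. Thus $I/\varpi I$ is a quotient
of $k[x]/(G-G(p))$ in which $\nn_p$ is nilpotent. Choose
$\mathcal B\subset\N^n$ so that the monomials $(x-p)^\alpha$,
$\alpha\in\mathcal B$, form a basis modulo the lowest form of $G-G(p)$ at
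$p$. They span the associated graded ring of $I/\varpi I$, hence
$I/\varpi I$ itself. By Nakayama's lemma they generate $I$ over $\OO_P$.
Any $R$ distinct members of $\mathcal B$ have total degree at least
$\sigma_{\mu(p)}(R)$.

\emph{A basis of the target.}
The submodules $\JJ_{z,P}\cap\mm_z^iJ_z$ are saturated in $\JJ_{z,P}$.
Choose a basis of $\JJ_{z,P}$ such that each of these submodules is
spanned by a subset of the basis. The \emph{level} of a basis vector is
the largest $i$ for which it lies in $\mm_z^iJ_z$. By
\eqref{eq:filtration}, the levels add up to $s_z$. In the expansion
\[
 (x-p)^\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta
   (y_z-p)^{\alpha-\beta}(x-y_z)^\beta ,
\]
only terms with $|\beta|\leq i$ contribute to the coordinate along a basis
vector of level $i$. That coordinate therefore has order at least
$h_z(P)(|\alpha|-i)$.

\emph{The minors.}
Form the matrix of these coordinates. Its columns are indexed by
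$\mathcal B$, and its rows $\rho$ by the basis vectors of the target. Write
$z(\rho)$ and $i(\rho)$ for the summand and the level of a row. The length
$\ell(P,p)$ is the least order of a maximal minor. Each term in the
expansion of such a minor assigns distinct exponents
$\alpha(\rho)\in\mathcal B$ to the rows. Its order is at least
\[
 \sum_\rho h_{z(\rho)}(P)\bigl(|\alpha(\rho)|-i(\rho)\bigr)
 =\sum_{h\geq1}\ \sum_{\rho:\,z(\rho)\in Z(P,p,h)}
    \bigl(|\alpha(\rho)|-i(\rho)\bigr).
\]
The inner sum has $\sum_{z\in Z(P,p,h)}R_z$ terms, and its levels add up to
$\sum_{z\in Z(P,p,h)}s_z$. The lemma follows.
\end{proof}

\subsection*{Passage to large jet orders}
It remains to compare the two counts. A singular point of a level set of
$G$ weakens the local count by a factor $\mu(p)^{-1/m}$. H\"older's
inequality will return exactly this factor.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
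After removing points from $Z$, we may assume that $g>0$. For a large real
number $M$, let $j_z$ be the least integer with
$A_{\mu_z}(j_z)\geq Mg(z)$. Then $R_z/M\to g(z)$ as $M\to\infty$, and
\eqref{eq:sigma} gives $s_z\leq(c+o(1))M^rg(z)^r$. Combine
Lemmas~\ref{lem:global} and~\ref{lem:local}, divide by $cM^r$, and let
$M\to\infty$. Only finitely many sets $Z(P,p,h)$ are nonempty, and they do
not depend on $M$. We obtain
\begin{equation}\label{eq:limit}
 \sum_{p}\mu(p)^{-1/m}\sum_{P,h}\Bigl(\sum_{z\in Z(P,p,h)}g(z)\Bigr)^r
 \leq\lambda\deg E\sum_zg(z)^r+\sum_{p,P,h}\ \sum_{z\in Z(P,p,h)}g(z)^r .
\end{equation}
For fixed $z$ and $p$, exactly $\nu_z(p)$ pairs $(P,h)$ satisfy
$z\in Z(P,p,h)$. Hence \eqref{eq:limit} and \eqref{eq:main} have the same
right-hand side.

Now fix $p$. If $z\in Z(P,p,h)$, then
\[
 \ord_P\bigl(u-G(p)\bigr)=\ord_P\bigl(G(y_z)-G(p)\bigr)\geq\mu(p)h .
\]
The function $u-G(p)$ has $N$ zeros with multiplicity. Thus $Z(P,p,h)$ is
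nonempty for at most $N/\mu(p)$ pairs $(P,h)$. Since $r-1=1/m$, H\"older's
inequality gives
\[
 \sum_{P,h}\Bigl(\sum_{z\in Z(P,p,h)}g(z)\Bigr)^r
 \geq\Bigl(\frac{\mu(p)}{N}\Bigr)^{1/m}
   \Bigl(\sum_zg(z)\nu_z(p)\Bigr)^r .
\]
Substituting this into \eqref{eq:limit} proves \eqref{eq:main}.
\end{proof}

\section{Common parametrization and the maximal inequalities}
\label{sec:maximal}

We now place an arbitrary family of curves in the setting of
Section~\ref{sec:determinant}. The maximal inequalities then follow by
duality, and two explicit families show their sharpness.

\subsection*{The incidence theorem}
Let $\Omega\subset W(\F_q)$. For each $w\in\Omega$, let $X_w$ be a smooth
connected projective curve over $k$, and let $\phi_w:X_w\to\PP^n$ be a
morphism with
\[
 w\in\phi_w(X_w)\not\subset W .
\]
Put $e_w\defeq\deg\phi_w^*\OO(1)\geq1$. Fix a finite set
$T_w\subset X_w(k)$, and for $p\in\PP^n(k)$ put
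\[
 \iota_w(p)\defeq\#\{t\in T_w:\phi_w(t)=p\}.
\]
The morphisms need not be birational onto their images, or even separable.

\begin{theorem}[Weighted incidences of curves]
\label{thm:incidence}
For every $g:\Omega\to[0,\infty)$,
\[
 \sum_{p\in\PP^n(k)}\Bigl(\sum_{w\in\Omega}
     \frac{g(w)\iota_w(p)}{e_w}\Bigr)^r
 \leq\Delta^{1/m}\sum_{w\in\Omega}
   \Bigl(q+\frac{\Delta-1}{m}+\frac{\#T_w}{e_w}\Bigr)g(w)^r .
\]
\end{theorem}
\begin{proof}
Assume that $\Omega$ is nonempty. Since $k$ is infinite, there is a
hyperplane $H$ that misses the finite sets $\PP^n(\F_q)$, $\phi_w(T_w)$
and $\phi_w(X_w)\cap W$ for all $w$. Identify $\PP^n\setminus H$ with
$k^n$. In this chart, $Z\defeq\Omega$ is $(q+1)$-regular. Let $G$ be the
dehomogenized equation of $W$. Each curve meets $H$ outside $W$, so
$H\not\subset W$ and $\deg G=\Delta$. For the same reason, the function
$u_w\defeq G\circ\phi_w$ has pole divisor exactly $\Delta\phi_w^*H$. It
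thus defines a morphism $X_w\to\PP^1$ of degree $\Delta e_w$.

Choose $P_w\in X_w$ with $\phi_w(P_w)=w$. Then $u_w(P_w)=0$, so $(P_w)_w$
is a point of the fiber product of the curves $X_w$ over $\PP^1$. This
fiber product is finite and flat over $\PP^1$. Each of its irreducible
components therefore dominates $\PP^1$. Let $X$ be the normalization of a
component through $(P_w)_w$, taken with its reduced structure, and let
$P_0\in X$ lie over that point. We obtain morphisms $\psi_w:X\to X_w$ with
$\psi_w(P_0)=P_w$ such that $u\defeq u_w\circ\psi_w$ is nonconstant and
independent of $w$.

The divisor $E\defeq\psi_w^*\phi_w^*H$ is also independent of $w$, since
$\Delta E$ is the pole divisor of $u$. In particular,
\[
 N=\Delta\deg E,\qquad \deg\psi_w=\frac{\deg E}{e_w}.
\]
The affine coordinates of $\phi_w\circ\psi_w$ form a vector
$y_w\in H^0(X,\OO(E))^n$, and (H1) and (H2) hold.

If $\psi_w(P)\in T_w$, let $h_w(P)$ be the ramification index of $\psi_w$
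at $P$, that is, the order of the pullback of a uniformizer. Otherwise put
$h_w(P)=0$. Then $h_w(P)\leq\ord_P(y_w-y_w(P))$. The ramification indices
in a fiber add up to $\deg\psi_w$, whether or not $\psi_w$ is separable.
Hence
\[
 \nu_w(p)=\iota_w(p)\frac{\deg E}{e_w}.
\]
Apply Proposition~\ref{prop:main} with $\kappa=q+1$. Since
$N^{-1/m}(\deg E)^r=\Delta^{-1/m}\deg E$, dividing by
$\Delta^{-1/m}\deg E$ gives the stated inequality.
\end{proof}

\begin{corollary}[Dual form]
\label{cor:dual}
Suppose that $e_w\leq d$ and $\#T_w\leq\tau$ for all $w\in\Omega$. For
every finitely supported $f:\PP^n(k)\to\mathbb C$,
\[
 \sum_{w\in\Omega}\Bigl(\sum_{t\in T_w}|f(\phi_w(t))|\Bigr)^n
 \leq\Delta d\Bigl(dq+\tau+\frac{d(\Delta-1)}m\Bigr)^m\sum_p|f(p)|^n .
\]
\end{corollary}
\begin{proof}
Put $D\defeq dq+\tau+d(\Delta-1)/m$. Given $g\geq0$, apply
Theorem~\ref{thm:incidence} to the weights $e_wg(w)$. As
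$e_w^r=e_w^{1/m}e_w$ and $e_w\leq d$, we get
\[
 \sum_p\Bigl(\sum_wg(w)\iota_w(p)\Bigr)^r
 \leq(\Delta d)^{1/m}D\sum_wg(w)^r .
\]
The exponents $n$ and $r$ are conjugate. By H\"older's inequality,
\[
 \sum_wg(w)\sum_{t\in T_w}|f(\phi_w(t))|
 \leq\bigl((\Delta d)^{1/m}D\bigr)^{1/r}\|g\|_{\ell^r}\|f\|_{\ell^n}.
\]
Take the supremum over $\|g\|_{\ell^r}\leq1$, raise to the $n$th power, and
use $n/r=m$.
\end{proof}

\subsection*{The maximal bounds and their sharpness}
In both extremal examples below, the function is large on a few points
common to all the curves and constant on the rest of their union.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
For each $w$ with $\mathcal M_{W,d}f(w)>0$, choose a maximizing polynomial
curve. It extends to a morphism $\phi_w:\PP^1\to\PP^n$ with $e_w\leq d$.
Corollary~\ref{cor:dual}, with $T_w=\F_q$ and $\tau=q$, gives
\eqref{eq:maximal}.

For the converse, let $q\equiv1\pmod d$ and $q>\Delta$. Choose a
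representative $v_\omega\in\F_q^n$ of each $\omega\in\PP^{n-1}(\F_q)$, and
put
\[
 \gamma_\omega(t)\defeq(t^d-1)v_\omega .
\]
Then $C_{\gamma_\omega}$ is the line through the origin with direction
$\omega$. Exactly $d$ parameters are sent to the origin, and
$\gamma_\omega(\F_q)$ has $(q-1)/d$ other points. Let $f(0)=q$, let $f=1$ at
the $(q^n-1)/d$ other points of these images, and let $f=0$ elsewhere.
Then
\[
 \sum_xf(x)^n\leq\frac{d+1}{d}\,q^n,\qquad
 \sum_{t\in\F_q}f(\gamma_\omega(t))=(d+1)q-d .
\]
Let $W$ be the union of the projective closures of $\Delta$ distinct
hyperplanes $\{x_1=a\}$ with $a\in\F_q^\times$. Each of its
$\Delta q^{n-1}$ affine rational points lies on some $C_{\gamma_\omega}$,
and none of these lines is contained in $W$. Therefore
\[
 \frac{\sum_w\mathcal M_{W,d}f(w)^n}{\sum_xf(x)^n}
 \geq\frac{\Delta dq^{n-1}((d+1)q-d)^n}{(d+1)q^n}
 =(1-o(1))\,\Delta d(d+1)^{n-1}q^{n-1}. \qedhere
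\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We use the Weil bound for singular curves, due to Aubry and Perret
\cite{AP}: a geometrically integral projective curve over $\F_q$ of
arithmetic genus $\pi$ satisfies $|\#C(\F_q)-q-1|\leq2\pi\sqrt q$. For a
curve of degree $e$, one has $2\pi\leq(e-1)(e-2)$. If an irreducible curve
is not defined over $\F_q$, its rational points also lie on a distinct
conjugate curve, so there are at most $e^2$ of them. In either case, a
curve of degree at most $d$ has at most $\tau\defeq q+d^2\sqrt q$ rational
points.

For each $w$ with $\mathcal A_{W,d}f(w)>0$, let $\phi_w$ be the
normalization map of a maximizing curve. Let $T_w$ contain one preimage of
each of its points in $\F_q^n$. Corollary~\ref{cor:dual} gives
\eqref{eq:algebraic}.

Now let $d=b^{n-1}$ and $q\equiv1\pmod b$. For a rational direction
$\omega=[1:\omega_2:\dots:\omega_n]$, put $c_1=1$ and $c_i=\omega_i^b$. For
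all but $O_{n,b}(q^{n-2})$ of these directions, the $c_i$ are nonzero and
distinct. For such a direction, let $C_\omega\subset\PP^n$ be defined by
\[
 X_i^b-X_0^b=c_i(X_1^b-X_0^b)\qquad(2\leq i\leq n).
\]
With $s=x_1^b-1$, the coordinate ring of its affine part is
\[
 k[s][x_1,\dots,x_n]/(x_i^b-1-c_is:\ 1\leq i\leq n).
\]
This ring is free over $k[s]$. Its generic fiber is a field by Kummer
theory, because the polynomials $1+c_is$ have distinct simple zeros. So
the affine part is an integral curve. There are only finitely many points
at infinity, and $n-1$ equations in $\PP^n$ cannot have an isolated
solution. Hence $C_\omega$ is irreducible. It is defined over $\F_q$, has
degree at most $d$, and contains $\omega$. By the Weil bound it has
$q+O_d(\sqrt q)$ affine rational points. These include the $b^n$ points
whose coordinates are all $b$th roots of unity.

The curve depends only on $(c_2,\dots,c_n)$, so at most
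$(q/b)^{n-1}=q^{n-1}/d$ distinct curves occur. Let $f=q/b$ at the $b^n$
common points, $f=1$ at the other affine rational points of the curves,
and $f=0$ elsewhere. Then
\[
 \sum_xf(x)^n\leq(1+o(1))\frac{d+1}{d}\,q^n,\qquad
 \mathcal A_{W,d}f(\omega)\geq(d+1-o(1))q
\]
for $(1-o(1))q^{n-1}$ directions $\omega$. This matches
\eqref{eq:algebraic} with $\Delta=1$.
\end{proof}

\section{Kakeya sets and polynomial graphs}
\label{sec:sets}

We finish with the statements about sets and entropy. The extremal
functions of the previous section are not indicators, so sharpness
requires different examples.

\subsection*{Curves with prescribed leading directions}
Suppose that $q\equiv1\pmod{d+1}$. For $v\in\F_q^m$, define
\begin{equation}\label{eq:power-family}
 \eta_v(t)\defeq
 \Bigl(\Bigl(t+\frac{v_i}{d+1}\Bigr)^{d+1}-t^{d+1}\Bigr)_{i=1}^m .
\end{equation}
This is the family of Bj\"orklund, Kaski and Williams \cite{BKW}. The map
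$\eta_v$ has degree at most $d$, and its coefficient of $t^d$ is $v$. For
fixed $t$, each coordinate lies in a translate of the set of $(d+1)$st
powers. Hence
\begin{equation}\label{eq:power-slices}
 \#\{\eta_v(t):v\in\F_q^m\}=\Bigl(\frac{q+d}{d+1}\Bigr)^m .
\end{equation}
To gain a further factor $d$, we use additive polynomials, as Kopparty,
Lev, Saraf and Sudan \cite{KLSS} do for lines in characteristic two.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $W$ be the hyperplane at infinity and $f=\one_K$. Then
$\mathcal M_{W,d}f(\omega)=q$ for $\omega\in V$, and \eqref{eq:maximal}
gives $q^n\,\#V\leq d(d+1)^{n-1}q^{n-1}\,\#K$. This is \eqref{eq:sets}.
Since $\#\PP^{n-1}(\F_q)\geq q^{n-1}$, it implies the lower bound for the
lower limit in every degree.

In the two constructions below, we include the whole hyperplane
$\{x_1=0\}$ in $K$. This costs $q^{n-1}$ points and accounts for all
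directions with first coordinate zero. It remains to treat the directions
$[1:v]$ with $v\in\F_q^m$.

Suppose that $Q\defeq d+1$ is a prime power, and let $q$ be a power of $Q$.
Put
\[
 \gamma_v(t)\defeq\bigl(t^d,\ v_1t^d-v_1^Q,\ \dots,\ v_mt^d-v_m^Q\bigr).
\]
This curve has degree $d$ and leading direction $[1:v]$, and $\gamma_v(0)$
lies in $\{x_1=0\}$. For $t\neq0$, the map $a\mapsto at^{Q-1}-a^Q$ is
additive on $\F_q$ with kernel $t\F_Q$. Thus the set
$\{\gamma_v(t):v\in\F_q^m\}$ has $(q/Q)^m$ points. Moreover, this set
depends only on $t^d$. Since $d=Q-1$ divides $q-1$, there are $(q-1)/d$
nonzero values of $t^d$. Therefore
\[
 K_{n,d}(q)\leq q^{n-1}+\frac{q-1}{d}\Bigl(\frac q{d+1}\Bigr)^{n-1},
\]
which completes the proof of \eqref{eq:liminf}.

For arbitrary $d$, take $q\equiv1\pmod{d+1}$ and
$\gamma_v(t)=(t^d,\eta_v(t))$. By \eqref{eq:power-slices},
\[
 K_{n,d}(q)\leq q^{n-1}+q\Bigl(\frac{q+d}{d+1}\Bigr)^{n-1}.
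\]
This gives the last assertion.
\end{proof}

\subsection*{Graphs and evaluation entropy}
Graphs already have a common parameter, so Proposition~\ref{prop:main}
applies to them on the projective line.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For each $v\in\F_q^m$, let $\gamma_v\in\F_q[t]^m$ have degree at most $d$
and coefficient of $t^d$ equal to $v$. We first show that, for every
$g:\F_q^m\to[0,\infty)$,
\begin{equation}\label{eq:graph-incidence}
 \sum_{t\in\F_q}\sum_{y\in\F_q^m}
   \Bigl(\sum_{v:\,\gamma_v(t)=y}g(v)\Bigr)^r
 \leq\bigl(d(q-1)+q\bigr)\sum_vg(v)^r .
\end{equation}
Choose $\theta\in k\setminus\F_q$. On $X=\PP^1$, put $u=1/(t-\theta)$ and
$E=d\cdot(\theta)$. Take $G=x_1$, so that $\Delta=N=1$, and take the
$q$-regular set $Z=\{0\}\times\F_q^m$. For $z=(0,v)$, let
\[
 y_z\defeq\bigl(u,\ u^d\gamma_v(t)\bigr).
\]
The coordinates of $y_z$ are polynomials in $u$ of degree at most $d$, and
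$y_z=z$ at $t=\infty$. So (H1) and (H2) hold. Let $h_z(P)=1$ for
$P\in\F_q$, and $h_z(P)=0$ otherwise. On $\F_q$, the function $u$ is
injective and nonzero. Hence \eqref{eq:main} becomes
\eqref{eq:graph-incidence}.

For \eqref{eq:graphs}, choose the $\gamma_v$ with graphs in $K$ and take
$g=1$. The inner sums in \eqref{eq:graph-incidence} vanish off $K$ and add
up to $q^{m+1}$. H\"older's inequality gives
\[
 (\#K)^{-1/m}q^{(m+1)r}\leq(d+1-d/q)\,q^{m+1},
\]
which rearranges to \eqref{eq:graphs}.

For \eqref{eq:entropy}, let $g$ be the law of $\Gamma_d$. For each $v$ with
$g(v)>0$, draw $\gamma_v$ from the law of $\Gamma$ conditioned on
$\Gamma_d=v$. The inner sum in \eqref{eq:graph-incidence} then has
expectation $\Pr(\Gamma(t)=y)$. By convexity,
\[
 \frac1q\sum_{t\in\F_q}\sum_y\Pr(\Gamma(t)=y)^r
 \leq(d+1-d/q)\sum_vg(v)^r .
\]
Applying the decreasing convex function $-m\log$ and Jensen's inequality
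proves \eqref{eq:entropy}.

Finally, let $q\equiv1\pmod{d+1}$. By \eqref{eq:power-slices}, the union of
the graphs of the maps \eqref{eq:power-family} has
$(1+o(1))q^{m+1}/(d+1)^m$ points. If $\Gamma=\eta_v$ with $v$ uniform, then
$H_r(\Gamma_d)=m\log q$, while $H_r(\Gamma(t))\leq m\log((q+d)/(d+1))$ for
every $t$. The entropy loss therefore tends to $m\log(d+1)$, as required.
\end{proof}

\end{document}
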